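# Relative injectivity and positive exceptional sequences over arbitrary finite-dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Igusa proved that, over a hereditary algebra, every term of an exceptional sequence is relatively projective or relatively injective, and that projectively signed exceptional sequences correspond to ordered positive partial clusters. We extend both theorems to all finite-dimensional algebras, and from positivity to arbitrary intervals of torsion classes or silting objects. As an application, we determine the complete joint distribution of relatively projective and relatively injective terms for every Dynkin type and every orientation.

## 1. Introduction

Throughout, $\Lambda$ is a finite-dimensional algebra over a field $K$. It has $n$ simple modules $S_i$, with projective covers $P_i$ and injective hulls $I_i$. Modules are finitely generated and are considered up to isomorphism. We write $D=\operatorname{Hom}_K(-,K)$, and $\tau,\nu$ for the Auslander–Reiten translate and the Nakayama functor. The symbols $X^\perp$ and ${}^\perp X$ refer to the vanishing of $\operatorname{Hom}$ only.

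### 1.1. Previous results

Let $\Lambda$ be hereditary. A term of a complete exceptional sequence is *relatively projective* if it is projective in the right perpendicular category of the later terms. It is *relatively injective* if it is injective in the left perpendicular category of the earlier terms. A term with both properties is a *root*. Shorter sequences are completed on the left.

Igusa–Todorov [IT] for $m=1$, and Igusa [I1] for all $m$, gave a bijection between ordered partial $m$-clusters and shifted exceptional sequences $(E_k[j_k])_k$. Here $0\le j_k\le m$, and $j_k=m$ is allowed only for relatively projective terms. Chen and Igusa [CI, Theorem 2.4, Corollaries 5.3 and 6.2] proved:

* **(I)** Every term is relatively projective or relatively injective.
* **(II)** The partial $m$-cluster is positive, meaning that it has no summand $P_i[m]$, if and only if no relatively injective term has $j_k=m$.

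For arbitrary algebras, Buan and Marsh [BM1] gave a bijection between ordered support $\tau$-rigid objects and signed $\tau$-exceptional sequences. Mendoza and Treffinger [MT] identified the objects corresponding to unsigned sequences. Børve [B] and Nonis [N] interpreted the bijection through silting reduction. I know of no earlier version of (I) or (II) beyond hereditary algebras.

On the enumerative side, the distribution of relative projectives is treated in [I1, I2, IS2], and that of roots in [CI, §4]. Igusa and Sen [IS1, Theorem C] found the joint generating function for linearly oriented $A_n$. It is the Gessel–Seo polynomial $c\prod_{i=1}^{n-1}(ia+(n-i)b+c)$. I know of no earlier joint formula for general types and orientations.

### 1.2. Definitions

Now let $\Lambda$ be arbitrary. An object $U=U^+\oplus P[1]$ is *support $\tau$-rigid* if $U^+$ is a module, $P$ is projective, and $\operatorname{Hom}(U^+,\tau U^+)=0=\operatorname{Hom}(P,U^+)$. Put
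$$\mathcal T(U)={}^\perp(\tau U^+)\cap P^\perp,\qquad J(U)=\mathcal T(U)\cap (U^+)^\perp .$$
The first is a torsion class. The second is equivalent to a module category, so the construction can be iterated.

A *$\tau$-exceptional sequence* $\mathbf E=(E_1,\dots,E_t)$ is defined recursively. Set $\mathcal W_t=\operatorname{mod}\Lambda$, require $E_k$ to be indecomposable and $\tau$-rigid in $\mathcal W_k$, and set $\mathcal W_{k-1}=J_{\mathcal W_k}(E_k)$. The sequence is *complete* if $t=n$. For hereditary algebras these are the usual exceptional sequences. Write $\tau_k,\nu_k$ for the translate and the Nakayama functor of $\mathcal W_k$.

The term $E_k$ is *relatively projective* if it is projective in $\mathcal W_k$. In that case $L_k$ denotes its top in $\mathcal W_k$. A *signing* is a set $N$ of positions of relatively projective terms; the terms in these positions are shifted by $[1]$. The Buan–Marsh bijection matches pairs $(\mathbf E,N)$ with ordered basic support $\tau$-rigid objects $T=T_1\oplus\dots\oplus T_t$.

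We introduce three notions. Put
$$\mathcal B_k=\{Y\in\operatorname{mod}\Lambda:\ \operatorname{pd}Y\le1,\ \operatorname{Hom}(Y,\mathcal W_{k-1})=0=\operatorname{Ext}^1(Y,\mathcal W_{k-1})\}.$$

* $E_k$ is **relatively injective** if $\operatorname{Ext}^1(\mathcal B_k,E_k)=0$. For hereditary algebras this is the definition in [CI, §1].
* Call a map $d$ between projective modules *orthogonal* to $\mathcal W_{k-1}$ if $\operatorname{Hom}(d,M)$ is bijective for every $M\in\mathcal W_{k-1}$. The term $E_k$ is **strongly relatively injective** if $\operatorname{Hom}(d,E_k)$ is surjective for every such $d$. Relative injectivity is the same condition restricted to monomorphisms $d$.
* $\mathbf E$ is **admissible** if $\operatorname{Hom}(D\Lambda,\tau_kE_k)=0$ for all $k$.

### 1.3. New results

**Theorem A.** *Over any finite-dimensional algebra, each term of a $\tau$-exceptional sequence is either relatively projective or strongly relatively injective, and never both. In particular, each term is relatively projective or relatively injective.*

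Positive partial clusters have two natural generalizations: partial tilting modules (rigid, of projective dimension at most one) and $\tau$-rigid modules. We treat both.

**Theorem B.** *Let $\Lambda$ be any finite-dimensional algebra, and let $T$ correspond to $(\mathbf E,N)$.*

1. *$T$ is a partial tilting module if and only if $\mathbf E$ is admissible and no $E_k$ with $k\in N$ is relatively injective.*
2. *$T_k=P_i[1]$ if and only if $k\in N$ and*
$$i\in\operatorname{supp}L_k\setminus\bigcup_{l>k,\ l\notin N}\operatorname{supp}E_l .$$
*Thus $T$ is a module if and only if this set is empty for every $k\in N$.*
3. *Let $\mathcal U,\mathcal V$ be torsion classes. Then $\mathcal U\subseteq\mathcal T(T)$ and $T^+\in\mathcal V$ if and only if*
$$E_k\in\mathcal V\ \text{ and }\ \tau_kE_k\in\mathcal U^\perp\quad(k\notin N),\qquad \nu_kE_k\in\mathcal U^\perp\quad(k\in N).$$

Over a hereditary algebra every sequence is admissible, so (1) specializes to (II) for $m=1$. When $t=n$, we have $\mathcal T(T)=\operatorname{Gen}T^+$ by [AIR], so (3) describes the condition $\mathcal U\subseteq\operatorname{Gen}T^+\subseteq\mathcal V$. Theorems A and B also give
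$$n!\cdot\#\{\text{basic tilting modules}\}=\sum_{\mathbf E\text{ complete, admissible}}2^{\#\{k\,:\,E_k\text{ is not relatively injective}\}}.$$

For general $m$ we use *presilting sequences* $(X_1,\dots,X_t)$, defined in §4. They correspond to ordered presilting complexes by Iyama–Yang reduction. For hereditary algebras they are the shifted exceptional sequences. Put
$$e(X,Y)=\sup\{i:\operatorname{Hom}(X,Y[i])\ne0\}\in\mathbb Z\cup\{\pm\infty\}.$$
Let $e_k$ be the same quantity in the Verdier quotient of $D^b(\operatorname{mod}\Lambda)$ by the thick subcategory generated by the terms after $X_k$.

**Theorem C.** *Let $\Lambda$ be any finite-dimensional algebra, and let the presilting complex $T$ correspond to $(X_1[j_1],\dots,X_t[j_t])$. For every $M\in D^b(\operatorname{mod}\Lambda)$,*
$$e(T,M)=\max_k\,(e_k(X_k,M)+j_k),\qquad e(M,T)=\max_k\,(e_k(M,X_k)-j_k).$$
*In particular, $T$ is isomorphic to a complex of projectives in degrees $[-m,0]$ with $H^{-m}(T)=0$ if and only if, for every $k$,*
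$$e_k(\Lambda,X_k)\le j_k\le\min\{m-e_k(X_k,\Lambda),\ m-1-e_k(X_k,D\Lambda)\}.\tag{1}$$
*For hereditary algebras, (1) specializes to (II) for every $m\ge1$.*

Next let $\Lambda$ be hereditary of finite type, with possibly disconnected Dynkin diagram $\Delta$. Give $E_k$ weight $a_k$ if it is only relatively projective, $b_k$ if it is only relatively injective, and $c_k$ if it is a root. Let $F_\Lambda(\mathbf a,\mathbf b,\mathbf c)$ be the sum, over complete exceptional sequences, of the product of these weights.

Write $i\prec j$ if $i\ne j$ and $i\in\operatorname{supp}P_j$. In a list of distinct vertices, an entry $i$ is a *record* if no later entry $j$ satisfies $i\prec j$.

**Theorem D.** *We have*
$$F_\Lambda(\mathbf a,\mathbf b,\mathbf c)=\sum_{(v_1,\dots,v_n)}\ \sum_{I\subseteq\{1,\dots,n\}}\ \prod_{k=1}^n w_k,\tag{2}$$
*where $(v_1,\dots,v_n)$ runs over all orderings of the vertices and*
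$$w_k=\begin{cases}c_k-b_k&\text{if $k\in I$ and $v_k$ is a record of $(v_l)_{l\in I}$},\\ a_k-b_k&\text{for the other }k\in I,\\ b_k+(h_k/2-1)a_k&\text{if }k\notin I.\end{cases}$$
*Here $h_k$ is the Coxeter number of the component of $v_k$ in the subdiagram on $\{v_l:l\ge k,\ l\notin I\}$. When the weights do not depend on $k$,*
$$F_\Lambda(a,b,c)=n!\sum_{V\subseteq\Delta}C_{\Delta\setminus V}(a,b)\,R_V(a-b,c-b).\tag{3}$$
*In (3), $R_V(x,y)$ is the average of $x^{\#\text{non-records}}y^{\#\text{records}}$ over the orderings of the vertex set $V$. The factor $C_\Gamma(a,b)$ is $\prod\bigl(b+(h/d-1)a\bigr)$, taken over the components of $\Gamma$ and their Weyl group degrees $d$, with $h$ the Coxeter number of the component.*

Finally, §6 shows that (I) is also the case of global dimension one of a sharp inequality for classical exceptional sequences.

The bijections of Buan–Marsh and Iyama–Yang are used as known results. What is new is the dichotomy, the termwise criteria and the enumeration.

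## 2. Facts from $\tau$-tilting theory

Let $U$ be support $\tau$-rigid. Write $f_UM$ for the quotient of $M$ by the trace of $U^+$.

**(R1)** $(\operatorname{Gen}U^+,(U^+)^\perp)$ is a torsion pair. The category $J(U)$ is closed under kernels, cokernels and extensions, and is equivalent to the module category of a finite-dimensional algebra [J; DIRRT, Theorem 4.12]. In particular, $f_UM\in J(U)$ for $M\in\mathcal T(U)$.

**(R2)** There is a bijection $\mathcal E_U$ from the indecomposables $X\notin\operatorname{add}U$ with $U\oplus X$ support $\tau$-rigid to the indecomposable support $\tau$-rigid objects of $J(U)$. If $X$ is a module outside $\operatorname{Gen}U^+$, then $\mathcal E_UX=f_UX$. Otherwise $\mathcal E_UX$ is a shifted projective of $J(U)$ [BM1, §5; BM2, §3].

**(R3)** $J_{J(U)}(\mathcal E_UX)=J(U\oplus X)$ [BH, §6].

**(R4)** Put $U_k=T_{k+1}\oplus\dots\oplus T_t$. The Buan–Marsh bijection is given by $\mathcal E_{U_k}T_k=E_k$ for $k\notin N$, and $\mathcal E_{U_k}T_k=E_k[1]$ for $k\in N$ [BM1, §5; BH, §6]. Consequently $J(U_k)=\mathcal W_k$, and
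$$k\in N\iff T_k^+\in\operatorname{Gen}U_k^+ .\tag{4}$$

**(R5)** Let $E$ be indecomposable, $\tau$-rigid and nonprojective. Its Bongartz complement $B$ lies in ${}^\perp\tau E$, has no summand $E$, and satisfies $E\in\operatorname{Gen}B$ [BH, proof of Proposition 6.15; BHM, §1.3].

**(R6)** For a map $d$ between projectives, $\mathcal T(d)=\{M:\operatorname{Hom}(d,M)\text{ is surjective}\}$ is a torsion class; compare [AMV]. If $d$ is a minimal projective presentation of $X$, then $\mathcal T(d)={}^\perp\tau X$ [AIR, Proposition 2.4].

Recall also that $\operatorname{pd}M\le1$ if and only if $\operatorname{Hom}(D\Lambda,\tau M)=0$, and that rigidity and $\tau$-rigidity agree for such modules. Since $\operatorname{Hom}(P,D\Lambda)=0$ forces $P=0$, we get
$$U\text{ is a partial tilting module}\iff D\Lambda\in\mathcal T(U).\tag{5}$$

## 3. Proofs of Theorems A and B

Let $T$ correspond to $(\mathbf E,N)$. Define objects of $\mathcal W_k$ by
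$$(G_k,F_k)=\begin{cases}(E_k,\ \tau_kE_k)&k\notin N,\\(0,\ \nu_kE_k)&k\in N.\end{cases}$$
If $E_k$ is relatively projective, then $\operatorname{Hom}(M,\nu_kE_k)\cong D\operatorname{Hom}(E_k,M)$ for $M\in\mathcal W_k$. Therefore, in both cases,
$$G_k=f_{U_k}T_k^+,\qquad \operatorname{Hom}(G_k,F_k)=0,\qquad \mathcal W_{k-1}=\mathcal W_k\cap G_k^\perp\cap{}^\perp F_k.\tag{6}$$

**Lemma 3.1.**

1. *If $M\in(U_k^+)^\perp$, then $\operatorname{Hom}(T_k^+,M)\cong\operatorname{Hom}(G_k,M)$.*
2. *If $M\in\mathcal T(U_k)$, then $M\in\mathcal T(T_k)$ if and only if $\operatorname{Hom}(M,F_k)=0$.*

*Consequently,*
$$(T^+)^\perp=\bigcap_{k\notin N}E_k^\perp,\qquad \mathcal T(T)=\bigcap_k{}^\perp F_k.\tag{7}$$

*Proof.* In part 1, every map $T_k^+\to M$ kills the trace of $U_k^+$, so it factors uniquely through $G_k$.

For part 2, let $M_1$ be the trace of $U_k^+$ in $M$, and let $M_2/M_1$ be the trace of $G_k$ in $M/M_1$. By (R1), $M/M_1\in\mathcal W_k$. By (R1) applied inside $\mathcal W_k$,
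$$\overline M:=M/M_2\in\mathcal W_k\cap G_k^\perp .$$

Both $M_1$ and $M_2/M_1$ lie in $\mathcal T(T_k)$, because $U_k\oplus T_k$ is support $\tau$-rigid and $G_k$ is a quotient of $T_k^+$. Both also lie in ${}^\perp F_k$, because $F_k\in(U_k^+)^\perp\cap G_k^\perp$. Hence $M$ belongs to either of these two torsion classes exactly when $\overline M$ does.

By part 1, $\overline M\in J(U_k)\cap(T_k^+)^\perp$. So (R3) and (6) give
$$\overline M\in\mathcal T(T_k)\iff\overline M\in J(U_k\oplus T_k)=\mathcal W_{k-1}\iff\operatorname{Hom}(\overline M,F_k)=0.$$
This proves part 2. The identities (7) follow by applying parts 1 and 2 successively for $k=t,\dots,1$. ∎

For $N=\varnothing$, the first identity in (7) is implicit in [MT].

**Proof of Theorem A.** Suppose that $E=E_k$ is not projective in $\mathcal W_k$. We show that $E$ lies in every torsion class containing $\mathcal W_{k-1}$; compare [BH, BHM]. By (R6), this makes $E$ strongly relatively injective.

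Work inside $\mathcal W_k$, whose exact sequences are exact in $\operatorname{mod}\Lambda$. By (R5) there is a surjection $B^r\to E$, where $B\in\mathcal W_k\cap{}^\perp\tau_kE$ has no summand $E$. Let $\mathfrak r=\operatorname{rad}\operatorname{End}E$. Every composite $E\to B^r\to E$ lies in $\mathfrak r$. Hence $E/\mathfrak rE$ is a quotient of $f_E(B^r)$, which belongs to $\mathcal W_{k-1}$ by (R1). Each $\mathfrak r^iE/\mathfrak r^{i+1}E$ is a quotient of a sum of copies of $E/\mathfrak rE$, and $\mathfrak r$ is nilpotent. This proves the claim.

Now suppose that $E_k$ is relatively projective, and let $T$ correspond to the signing $N=\{k\}$. Let $d$ be the minimal projective presentation of $T_k$ if $T_k$ is a module, and the map $P\to0$ if $T_k=P[1]$. Then
$$\mathcal T(d)=\mathcal T(T_k),\qquad \ker\operatorname{Hom}(d,M)=\operatorname{Hom}(T_k^+,M).$$
Since $\mathcal W_{k-1}\subseteq J(T_k)$, the map $d$ is orthogonal to $\mathcal W_{k-1}$. On the other hand, $E_k\in\mathcal T(U_k)$ and $\operatorname{Hom}(E_k,\nu_kE_k)\neq0$. Lemma 3.1 gives $E_k\notin\mathcal T(d)$. So $E_k$ is not strongly relatively injective. ∎

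By (5) and (7), and because $\tau_kE_k=0$ for $k\in N$,
$$T\text{ is partial tilting}\iff \mathbf E\text{ is admissible and }\operatorname{Hom}(D\Lambda,\nu_kE_k)=0\text{ for all }k\in N.\tag{8}$$
Taking $N=\varnothing$ shows that every sequence is admissible whenever all $\tau$-rigid modules have projective dimension at most one. This includes the hereditary case.

**Proposition 3.2.** *Let $\mathbf E$ be admissible and let $E_k$ be relatively projective. Then $E_k$ is relatively injective if and only if $\operatorname{Hom}(D\Lambda,\nu_kE_k)\ne0$.*

*Proof.* Use the signing $N=\{k\}$ again. By (8) applied to $(E_{k+1},\dots,E_t)$, the object $U_k$ is partial tilting. So $D\Lambda\in\mathcal T(U_k)$.

Suppose $\operatorname{Hom}(D\Lambda,\nu_kE_k)=0$. By Lemma 3.1 and (5), $T_k$ is a module of projective dimension at most one. The map $d$ in the preceding proof is therefore a monomorphism. It shows that $T_k\in\mathcal B_k$ and $\operatorname{Ext}^1(T_k,E_k)\neq0$.

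Suppose instead that there is a nonzero map $D\Lambda\to\nu_kE_k$. It factors through $M=f_{U_k}D\Lambda\in\mathcal W_k$, so $\operatorname{Hom}(E_k,M)\ne0$. Let $M'$ be the trace of $E_k$ in $M$. Then $M/M'\in\mathcal W_{k-1}$. Moreover $M'$ is a nonzero quotient, in $\mathcal W_k$, of a sum of copies of $E_k$, so it maps onto $L_k$.

Take $Y\in\mathcal B_k$. The functor $\operatorname{Ext}^1(Y,-)$ is right exact and $M$ is a quotient of an injective, so $\operatorname{Ext}^1(Y,M)=0$. Since $\operatorname{Hom}(Y,M/M')=0$, we obtain $\operatorname{Ext}^1(Y,M')=0$, and then $\operatorname{Ext}^1(Y,L_k)=0$. All other simple objects of $\mathcal W_k$ lie in $\mathcal W_{k-1}$. Thus $\operatorname{Ext}^1(Y,-)$ vanishes on every simple object of $\mathcal W_k$, and hence on $E_k$. ∎

**Proof of Theorem B.** Part 1 follows from (8) and Proposition 3.2. Part 3 follows from (7), since a module $M$ lies in $\mathcal V$ exactly when $\mathcal V^\perp\subseteq M^\perp$.

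For part 2, apply the first identity in (7) to $U_k$ and test it on the injectives $I_i$. This gives
$$\operatorname{supp}U_k^+=\bigcup_{l>k,\ l\notin N}\operatorname{supp}E_l.$$

Suppose $T_k=P_i[1]$. Then $k\in N$ and $i\notin\operatorname{supp}U_k^+$. By (R3), $\mathcal W_k\cap E_k^\perp=\mathcal W_k\cap P_i^\perp$. This category does not contain $L_k$, so $i\in\operatorname{supp}L_k$.

Conversely, let $k\in N$ and $i\in\operatorname{supp}L_k\setminus\operatorname{supp}U_k^+$. Then $U_k\oplus P_i[1]$ is support $\tau$-rigid. Also $P_i[1]\notin\operatorname{add}U_k$, because $L_k\in J(U_k)$. By (R2) and (R3), $\mathcal E_{U_k}(P_i[1])=Q[1]$ for an indecomposable projective $Q$ of $\mathcal W_k$ with $\mathcal W_k\cap Q^\perp=\mathcal W_k\cap P_i^\perp$. Hence $\operatorname{Hom}(Q,L_k)\ne0$, which forces $Q=E_k$. Since $\mathcal E_{U_k}$ is injective, $T_k=P_i[1]$. ∎

**Example 3.3.** The dependence on the later signs in Theorem B(2) is unavoidable. Let $\Lambda=K(1\to2\to3)/\mathrm{rad}^2$, with $P_3=S_3$, and let $\mathbf E=(S_3,P_2,P_1)$. If $3\in N$, then $T_3=P_1[1]$. The other signings give:

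| $N$ | $\varnothing$ | $\{1\}$ | $\{2\}$ | $\{1,2\}$ |
|---|---|---|---|---|
| $T$ | $(S_3,P_2,P_1)$ | $(S_2,P_2,P_1)$ | $(S_3,S_1,P_1)$ | $(P_3[1],S_1,P_1)$ |

Exactly three signings give modules. A rule that forbids shifting a fixed set of terms would give a power of two. So no definition of relative injectivity for unsigned sequences can make (II) hold for $\tau$-rigid modules under this bijection. The first two signings give the tilting modules, as Theorem B(1) predicts.

## 4. Arbitrary shifts: proof of Theorem C

Put $\mathcal D=D^b(\operatorname{mod}\Lambda)$ and $\mathcal K=K^b(\operatorname{proj}\Lambda)\subseteq\mathcal D$. An object $U$ is *presilting* if $e(U,U)\le0$. We use two results about a presilting $U\in\mathcal K$ [IY, Proposition 2.8, Theorems 3.1 and 3.7].

**(S1)** Every $S\in\operatorname{thick}U$ lies in a triangle $S'\to S\to S''\to S'[1]$. Here $S'$ is an iterated extension of objects of $\operatorname{add}U[j]$ with $j\le0$, and $S''$ is such an extension with $j>0$.

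**(S2)** The quotient functor induces a bijection from the indecomposables $X\in\mathcal K\setminus\operatorname{add}U$ with $U\oplus X$ presilting to the indecomposable presilting objects of $\mathcal K/\operatorname{thick}U$.

Define a *presilting sequence* $(X_1,\dots,X_t)$ as follows. Set $\mathcal S_t=0$, require $X_k$ to be indecomposable presilting in $\mathcal K/\mathcal S_k$, and set $\mathcal S_{k-1}=\operatorname{thick}(\mathcal S_k,X_k)$. Two-term versions of this construction, and their agreement with (R4), are in [B, N].

By (S2), presilting sequences correspond to ordered basic presilting objects $T=T_1\oplus\dots\oplus T_t$. Under this correspondence, $\mathcal S_k=\operatorname{thick}U_k$ and $X_k$ is the image of $T_k$. Shifting the terms independently gives another presilting sequence with the same $\mathcal S_k$. The quantity $e_k$ is computed in $\mathcal D/\mathcal S_k$.

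The next lemma is a variant of [IY, Lemma 3.4]. We prove it because we need objects outside $\mathcal K$.

**Lemma 4.1.** *Let $U\in\mathcal K$ be presilting, and let $X,Y\in\mathcal D$ satisfy $e(X,U)\le0$ and $e(U,Y)\le0$. For $i>0$, the map*
$$\operatorname{Hom}_{\mathcal D}(X,Y[i])\to\operatorname{Hom}_{\mathcal D/\operatorname{thick}U}(X,Y[i])$$
*is bijective.*

*Proof.* Put $Z=Y[i]$. For a triangle as in (S1), write $\alpha:S'\to S$ for its first map. The hypotheses give
$$\operatorname{Hom}(X,S'')=\operatorname{Hom}(S',Z)=\operatorname{Hom}(S',Z[1])=0.$$
A map $X\to Z$ that vanishes in the quotient factors through some $S\in\operatorname{thick}U$. It then factors through $S'$, so it is zero.

A map in the quotient has the form $s^{-1}f$, with $f:X\to Z'$ and a triangle $Z\xrightarrow{s}Z'\xrightarrow{u}S\to Z[1]$, where $S\in\operatorname{thick}U$. The vanishing above lets us write $uf=\alpha g$ and $\alpha=u\alpha'$. Then $u(f-\alpha'g)=0$, so $f-\alpha'g=sf'$ for some $f':X\to Z$. Since $\alpha'g$ vanishes in the quotient, $s^{-1}f$ is the image of $f'$. ∎

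**The formulas in Theorem C.** Absorbing the shifts into the $X_k$, we may assume all $j_k=0$. If $e(U_k,M)\le0$, then Lemma 4.1 with $(X,Y)=(T_k,M)$ gives
$$e(T_k,M)\le0\iff e_k(X_k,M)\le0.$$
By downward induction, $e(T,M)\le0$ if and only if $e_k(X_k,M)\le0$ for all $k$. Applying this to every shift of $M$ proves the first formula. The second follows in the same way with $(X,Y)=(M,T_k)$.

The minimal complex representing $T$ lies in degrees $[-m,0]$ exactly when $e(\Lambda,T)\le0$ and $e(T,\Lambda)\le m$. Since $\operatorname{Hom}(T,D\Lambda[i])\cong DH^{-i}(T)$, such a complex has $H^{-m}(T)=0$ exactly when $e(T,D\Lambda)\le m-1$. This proves (1).

**The hereditary case.** Here $\mathcal K=\mathcal D$, and we use the standard theory of perpendicular categories. For an exceptional sequence, $\mathcal S_k=\operatorname{thick}(E_{k+1},\dots,E_t)$ is a subcategory whose inclusion has both adjoints. Its right orthogonal is $D^b(\mathcal W_k)$, and $\mathcal S_{k-1}=D^b(\mathcal B_k)$. Both $\mathcal W_k$ and $\mathcal B_k$ are module categories of hereditary algebras. The left adjoint $\lambda_k:\mathcal D\to D^b(\mathcal W_k)$ of the inclusion identifies $\mathcal D/\mathcal S_k$ with $D^b(\mathcal W_k)$.

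The indecomposable presilting objects of $D^b(\mathcal W_k)$ are the shifts of exceptional modules. By induction, presilting sequences are therefore exactly the shifted exceptional sequences. We claim that
$$e_k(\Lambda,E_k)=0,\qquad e_k(E_k,\Lambda)=\operatorname{pd}_{\mathcal W_k}E_k,\qquad e_k(E_k,D\Lambda)=-\operatorname{id}_{\mathcal B_k}E_k.\tag{9}$$
By adjunction, $\lambda_k\Lambda$ is a projective generator of $\mathcal W_k$. This gives the first two equalities.

For the third, take a triangle $G\to E_k\to Y\to G[1]$ with $Y\in\mathcal S_k$ and $\operatorname{Hom}(G,\mathcal S_k)=0$. Then $e_k(E_k,D\Lambda)=e(G,D\Lambda)$. The left orthogonal of $\mathcal S_k$ in $\mathcal S_{k-1}$ is equivalent to $\operatorname{thick}E_k$, so its indecomposables are the shifts of $G$.

Let $\mathbb S$ be the Serre functor of $D^b(\mathcal B_k)$. By Serre duality, $\mathbb S^{-1}E_k$ lies in this left orthogonal and has a nonzero map to $E_k$. But $\operatorname{Hom}(G[i],E_k)\cong\operatorname{Hom}(E_k[i],E_k)$ vanishes for $i\neq0$. Hence $G=\mathbb S^{-1}E_k$. This object is a module if $E_k$ is injective in $\mathcal B_k$, and is $(\tau_{\mathcal B_k}^{-1}E_k)[-1]$ otherwise. This proves (9).

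By Theorem A, $\operatorname{pd}_{\mathcal W_k}E_k+\operatorname{id}_{\mathcal B_k}E_k\le1$. So (1) becomes
$$0\le j_k\le m-1+\operatorname{id}_{\mathcal B_k}E_k,$$
which is the condition in (II).

The bijection is also the one in (II). The unit $T_k\to\lambda_kT_k=E_k[j_k]$ is nonzero and has cone in $\mathcal S_k$. Hence $T_k$ is a module shifted by $j_k$ or $j_k-1$, and its class is congruent to that of $E_k[j_k]$ modulo the later terms. These properties characterize Igusa's bijection [CI, Theorem 6.1]. ∎

For example, let $\Lambda$ be hereditary of finite type and let $S,S'$ be any silting objects. By Theorem C, the number of basic silting objects $T$ with $S\ge T\ge S'$, meaning $e(S,T)\le0$ and $e(T,S')\le0$, is
$$\frac1{n!}\sum_{\mathbf E\text{ complete}}\ \prod_{k=1}^n\max\{0,\ 1-e_k(S,E_k)-e_k(E_k,S')\}.$$
The counts in [I1] and [CI] are the cases $(S,S')=(\Lambda,\Lambda[m])$ and $(\Lambda,D\Lambda[m-1])$.

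## 5. The joint distribution: proof of Theorem D

We first locate the shifted roots. This sharpens (II) for $m=1$, which detects only whether a shifted root exists.

**Lemma 5.1.** *Let $\Lambda$ be hereditary and let $T$ correspond to $(\mathbf E,N)$. Let $I$ be the set of positions of shifted projectives in $T$, and write $T_l=P_{v_l}[1]$ for $l\in I$. The following are equivalent:*

* *$k\in N$ and $E_k$ is a root;*
* *$k\in I$ and $v_k$ is a record of $(v_l)_{l\in I}$.*

*Proof.* Write $U_k=U_k^+\oplus P[1]$. Since $\Lambda$ is hereditary, $\operatorname{Hom}(I_i,\tau U_k^+)=0$. Hence $I_i\in\mathcal W_k$ if and only if $i\notin\operatorname{supp}(U_k^+\oplus P)$. If $T_k=P_i[1]$, then $i\notin\operatorname{supp}U_k^+$ automatically. So the second condition says that $T_k=P_i[1]$ and $I_i\in\mathcal W_k$ for some $i$.

Assume this. By Theorem B(2), $k\in N$ and $\operatorname{Hom}(L_k,I_i)\ne0$. Since $I_i$ is indecomposable injective in $\mathcal W_k$, it is the injective hull $\nu_kE_k$ of $L_k$ there. By Proposition 3.2, $E_k$ is a root.

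Conversely, assume the first condition. Proposition 3.2 gives a nonzero map $D\Lambda\to\nu_kE_k$. Its image is injective because $\Lambda$ is hereditary. Since $\nu_kE_k$ is indecomposable, it equals some $I_i$. Thus $I_i\in\mathcal W_k$, so $i\notin\operatorname{supp}U_k^+$. Also $0\neq L_k\subseteq I_i$, so $i\in\operatorname{supp}L_k$. Theorem B(2) gives $T_k=P_i[1]$. ∎

From now on $\Lambda$ is hereditary of finite type. The next lemma is the dual form of known counts of relative projectives [I1, I2].

**Lemma 5.2.** *We have*
$$F_\Lambda(\mathbf a,\mathbf b,\mathbf b)=\sum_{(v_1,\dots,v_n)}\prod_k\bigl(b_k+(h_k/2-1)a_k\bigr),$$
*where $h_k$ is the Coxeter number of the component of $v_k$ in the subdiagram on $\{v_k,\dots,v_n\}$. Moreover, $F_\Lambda(a,b,b)=n!\,C_\Delta(a,b)$.*

*Proof.* We use the duals of the following facts from [ONSFR]; see also [I1, §1.3]. The indecomposable modules are partitioned into the $\tau$-orbits of the $I_v$. Each module in the orbit of $I_v$ has a left perpendicular category with diagram $\Delta\setminus v$. The orbit sizes satisfy $\ell_v+\ell_{v^*}=h(v)$, where $v\mapsto v^*$ is an involutive diagram automorphism preserving components, and $h(v)$ is the Coxeter number of the component of $v$.

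The term $E_1$ is relatively injective exactly when it is injective. Relative injectivity of the later terms is computed in the left perpendicular category of $E_1$. By induction, their total contribution depends only on $\Delta\setminus v$, so it is the same for $v$ and $v^*$. The choices of $E_1$ in the orbit of $I_v$ contribute $b_1+(\ell_v-1)a_1$. Averaging over $v$ and $v^*$ proves the first formula.

By [I1] applied to $\Lambda^{\mathrm{op}}$, the value $F_\Lambda(m,m+1,m+1)$ is the number of ordered $m$-clusters. By [FR] this is $n!\prod(hm+d)/d=n!\,C_\Delta(m,m+1)$. Both sides of the second formula are homogeneous of degree $n$, and they agree at $(m,m+1)$ for all $m\geq1$. So they are equal. ∎

**Proof of Theorem D.** Give position $k$ of a complete signed sequence $(\mathbf E,N)$ the weight
$$\begin{cases}b_k&\text{if }k\notin N,\\ c_k-b_k&\text{if $k\in N$ and $E_k$ is a root},\\ a_k-b_k&\text{otherwise}.\end{cases}$$
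Summing the product of these weights over the signings of $\mathbf E$ gives its original weight. The total over all signed sequences is therefore $F_\Lambda(\mathbf a,\mathbf b,\mathbf c)$.

We compute the same total over the corresponding ordered support $\tau$-tilting objects $T$. Such an object is specified by:

* a set $I$ of positions;
* distinct vertices $(v_k)_{k\in I}$, forming a set $V$, with $T_k=P_{v_k}[1]$;
* an ordered tilting module $T'=(T_k)_{k\notin I}$ over the hereditary algebra $\Lambda'$ obtained by deleting the vertices in $V$.

Fix the first two items. We have $I\subseteq N$. By Lemma 5.1, the positions in $I$ contribute exactly the factors $w_k$ in (2), and no other position carries a shifted root.

By (4), deleting shifted projectives from $T$ does not change the signs at the remaining positions. Those signs are thus the signs of the sequence $\mathbf E'$ attached to $T'$ over $\Lambda'$. By Theorems A and B(1), summing over $T'$ amounts to summing over all complete $\mathbf E'$ and freely signing their terms that are not relatively injective.

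In this sum a relatively injective term contributes $b_k$, and every other term contributes $b_k+(a_k-b_k)=a_k$. The result is $F_{\Lambda'}(\mathbf a,\mathbf b,\mathbf b)$ in the variables indexed by the complement of $I$. Lemma 5.2 now gives (2).

For (3), fix $V$ and put $r=|V|$. There are $\binom nr$ choices of $I$. The orderings of $V$ contribute $r!\,R_V(a-b,c-b)$. The remaining positions contribute $(n-r)!\,C_{\Delta\setminus V}(a,b)$. Multiplying and summing over $V$ proves (3). ∎

**Examples.** For $1\to2\to3$, formula (3) gives $c(a+2b+c)(2a+b+c)$, in agreement with [IS1]. For $1\to2\leftarrow3$, with $P_2$ simple, it gives
$$2\bigl(c^3+(2a+b)c^2+(2ab+b^2)c+a^2b\bigr).$$
For $D_4$ with the central vertex a source, it gives
$$6\bigl(c^4+(a+3b)c^3+(a^2+5ab)c^2+(a^3+3a^2b+4ab^2)c+a^3b+5a^2b^2+2ab^3\bigr).$$
Thus exactly $48$ of the $162$ complete exceptional sequences for this quiver have no root.

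## 6. Classical exceptional sequences in higher global dimension

Let $\Lambda$ have finite global dimension $g$. Let $(E_1,\dots,E_t)$ be modules forming an exceptional sequence in the classical sense: each $\operatorname{End}E_k$ is a division ring, $\operatorname{Ext}^{>0}(E_k,E_k)=0$, and $\operatorname{Ext}^{\ge0}(E_l,E_k)=0$ for $l>k$.

Fix $k$. Let $\mathcal A$ consist of the modules $M$ with $\operatorname{Ext}^{\ge0}(E_l,M)=0$ for all $l>k$. Let $\mathcal B$ consist of the modules in $\operatorname{thick}(E_k,\dots,E_t)$. Define the relative projective and injective dimensions of $E_k$ by
$$p=\max\{i:\operatorname{Ext}^i(E_k,\mathcal A)\ne0\},\qquad q=\max\{j:\operatorname{Ext}^j(\mathcal B,E_k)\neq0\}.$$

**Theorem E.** *We have $p+q\le g$. Every pair of nonnegative integers with $p+q=g$ occurs for some algebra of global dimension $g$.*

For $g=1$, the inequality is (I).

*Proof.* Every $Y\in\mathcal B$ lies in a triangle
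$$Y'\to Y\to\bigoplus_jE_k[j]^{r_j}\to Y'[1],\qquad Y'\in\operatorname{thick}(E_{k+1},\dots,E_t).$$
For $M\in\mathcal A$, this gives
$$\operatorname{Ext}^s(Y,M)\cong\bigoplus_j\operatorname{Ext}^{s-j}(E_k,M)^{r_j}.$$
Taking $M=E_k$ shows that $r_j\ne0$ exactly when $\operatorname{Ext}^j(Y,E_k)\ne0$. Now choose $Y$ attaining $q$ and $M$ attaining $p$. Then $\operatorname{Ext}^{p+q}(Y,M)\ne0$, so $p+q\le g$.

For sharpness, take $\Lambda=K(1\to\dots\to g+1)/\mathrm{rad}^2$. It has global dimension $g$, and $\operatorname{Ext}^{j-i}(S_i,S_j)\ne0$ for $i\le j$. For $0\le r\le g$, consider the first term of $(S_{r+1},P_r,\dots,P_1)$. Here $S_{g+1}\in\mathcal A$. The sequences $0\to S_{i+1}\to P_i\to S_i\to0$ show that $S_1\in\mathcal B$. Hence $p\ge g-r$ and $q\ge r$, and the inequality forces equality in both. ∎

For $g=2$ and $r=1$, the sequence $(S_2,P_1)$ is also $\tau$-exceptional, with $\mathcal W_0=\operatorname{add}P_2$. Its first term is not relatively projective. The module $S_1$ has no homomorphisms or extensions to $P_2$, yet $\operatorname{Ext}^1(S_1,S_2)\ne0$. So the condition $\operatorname{pd}Y\le1$ cannot simply be dropped from the definition of $\mathcal B_k$.
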